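\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\val}{val}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ff}{\mathfrak{f}}

\begin{document}
\title{A Short Proof of Wang's Counterexamples to T\"urkelli's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang disproved T\"urkelli's modification of Malle's conjecture by computing the power of $\log X$ in the count of $C_\ell\wr C_d$-extensions of $\Q$ and of $\F_q(t)$. We give a short proof that treats both fields at once. It uses no earlier field counting theorem and no theory of embedding problems, and it does not need $q$ to be large. It also corrects the stated value over $\Q$ when $\val_2(d)>\val_2(\ell-1)\ge 2$.
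\end{abstract}

\noindent\textbf{Key words.} Malle's conjecture, wreath product, cyclotomic extension, Hecke $L$-function

\section{Introduction}
\subsection{Malle's Conjecture}
Let $Q$ be a global field and $G\subset S_n$ a transitive group whose order is invertible in $Q$. A continuous surjection $\rho:G_Q\to G$ determines a field $K_\rho$ of degree $n$, fixed by the preimage of the stabilizer of $1$. Let $N_Q(G,X)$ count those $\rho$ for which the discriminant of $K_\rho/Q$ has norm at most $X$. Malle \cite{Mal02,Mal04} defined integers $a(G)$ and $b_M(G,Q)$, recalled in Section \ref{sec:b}, and predicted that over a number field
\begin{equation}\label{eqn:malle}
N_Q(G,X)\sim c\,X^{1/a(G)}(\log X)^{b-1}
\end{equation}
with $c>0$ and $b=b_M(G,Q)$. We write $b(G,Q)$ for the value of $b$, if there is one, that makes \eqref{eqn:malle} true. Over a function field one asks only that the two sides have the same order of magnitude.

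\subsection{T\"urkelli's Modification and Wang's Counterexamples}
Kl\"uners \cite{Klu05} found that $b_M$ is too small for $C_3\wr C_2$ over $\Q$, because of the extensions that contain $\Q(\mu_3)$. Guided by function fields, T\"urkelli \cite{Tur} proposed a constant $b_T(G,Q)$ that allows for cyclotomic subfields. Wang \cite{Wang} observed that $b_T$ can be too large, since the subfield responsible for it may lie in no $G$-extension.

\begin{example}[{\cite[Example 1.1]{Wang}}]
No cyclic quartic field contains $\Q(\mu_3)$. As a result, $G=C_3\wr C_4$ has $b(G,\Q)=1$, although $b_T(G,\Q)=2$.
\end{example}

We reprove the main theorem of that paper, \cite[Theorem 1.3]{Wang}, in the following form.

\begin{theorem}\label{thm:main}
Let $\ell$ be an odd prime, $d\neq2$ a positive integer, and $G=C_\ell\wr C_d\subset S_{\ell d}$. Let $q$ be any prime power coprime to $\ell d$ with $[\F_q(\mu_\ell):\F_q]=\ell-1$. Factor $d=\prod_i p_i^{r_i}$ and $\gcd(d,\ell-1)=\prod_i p_i^{s_i}$. Then $b(G,\Q)$ and $b(G,\F_q(t))$ exist, and
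$$b_T(G,\Q)=b(G,\F_q(t))=\prod_i p_i^{s_i},\qquad b(G,\Q)=\prod_{i:\,r_i=s_i}p_i^{s_i},\qquad b_M(G,\Q)=1.$$
In particular $b(G,\F_q(t))>b(G,\Q)$ whenever $0<s_i<r_i$ for some $i$.
\end{theorem}

This differs from the statement in \cite{Wang} in two ways. Firstly, $q$ is assumed there to be large in terms of $G$. Secondly, the formula for $b(G,\Q)$ there has an extra factor $2^{\val_2(\ell-1)-1}$ when $\val_2(d)>\val_2(\ell-1)$. The two formulas agree unless $\val_2(d)>\val_2(\ell-1)\ge2$, and in that range the printed one is false; see Remark \ref{rmk:correction}.

\subsection{The Method and Earlier Work}
Over $\Q$, Wang's proof rests on the inductive counting theorem of Alberts, Lemke Oliver, Wang and Wood \cite{ALOWW}. That theorem combines an asymptotic over each intermediate $C_d$-field $F$, due to Alberts and O'Dorney \cite{AO}, with a separate upper bound that is uniform in $F$. Over $\F_q(t)$, Wang gives a second argument, based on Wright's count of abelian extensions with local conditions \cite{Wri} and on the Riemann hypothesis for curves. The fields $F$ that occur are then found by solving embedding problems, over $\Q$ through Poitou--Tate duality. For large $q$, the order of magnitude over $\F_q(t)$ is also covered by the work of Landesman and Levy \cite{LL} on the homology of Hurwitz spaces.

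We use none of these results, because we never count the extensions of an individual $F$. Their generating series is an average of products of Hecke $L$-functions, up to harmless factors. This one identity gives the order of the pole and the dependence on $F$ together. We add up the series over all $F$ and pass to a counting function once, at the end. The embedding problems reduce to a look at one inertia group. Beyond class field theory and the basic theory of global fields, we quote only the standard analytic properties of Hecke $L$-functions and Delange's Tauberian theorem.

The ingredients have precedents. Cohen, Diaz y Diaz and Olivier \cite{CDO1} summed Dirichlet series over the intermediate field to count $C_2\wr C_2$-extensions. Kl\"uners \cite{Klu12} did so for $C_2\wr H$; his argument is the closest to ours, and Lemma \ref{lem:degenerate} adapts his way of discarding smaller Galois groups. Formulas such as \eqref{eqn:average} go back to \cite{Wri,CDO2}; see also \cite{Alb}. Alberts and Bucur \cite{AB} have recently developed a general version of the summation in several variables, which leaves the exact power of $\log X$ undetermined. What we add is that this direct route suffices for Theorem \ref{thm:main}, where the order of the pole varies with $F$, and that it works in both characteristics.

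The paper is organized as follows. Section \ref{sec:b} recalls $b_M$ and $b_T$. Section \ref{sec:counting} computes them and expresses $b(G,Q)$ as a maximum over the fields $F$. Section \ref{sec:embed}, which does not depend on the counting, evaluates that maximum.

\section*{Notation}
From now on $\ell,d,q,G$ are as in Theorem \ref{thm:main}, and $Q$ is $\Q$ or $\F_q(t)$. In both cases $\Gal(Q(\mu_\ell)/Q)=\F_\ell^\times$. We write $G=A\rtimes C_d$ with $A=C_\ell^d$. We fix identifications of the group $C_\ell$ with the $\ell$-th roots of unity in $\bar Q$ and in $\mathbb C$. Homomorphisms are continuous.

A \emph{prime} is any non-archimedean place; in a function field no prime divides $\ell$. We write $O_v^\times$ for the local units at $v$, $|\cdot|$ for the absolute norm of a divisor, $\ff(\chi)$ for the conductor of a character, and $\Pic(K)$ for the group of divisors modulo principal divisors. The norm of the discriminant of $K/Q$ is $D_K$. For a function field $K$ of genus $g$ with constant field $\F_{q^e}$, the Riemann--Hurwitz formula reads
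\begin{equation}\label{eqn:hurwitz}
D_K=q^{e(2g-2)+2[K:Q]}.
\end{equation}
In \cite{Wang} the infinite place of $\F_q(t)$ is left out of the discriminant. Since ramification is tame, this changes $D_{K_\rho}$ by a factor of at most $q^{\ell d}$ and does not affect $b(G,\F_q(t))$.

We put $\sigma=\Re(s)$ and take $0<\epsilon\le1/4$. Implied constants depend only on $Q,\ell,d,\epsilon$.

\section{Description of the Predicted Constants}\label{sec:b}
The \emph{index} of a permutation in $S_n$ is $n$ minus its number of cycles. Let $a(G)$ be the least index of a nontrivial element of $G$, and $\cS$ the set of elements of that index. Let $\omega:G_Q\to(\Z/|G|\Z)^\times$ be the cyclotomic character. A pair $(x,y)\in G\times G_Q$ acts on $\cS$ by $g\mapsto x^{-1}g^{\omega(y)}x$.

\begin{definition}[Malle's constant]
$b_M(G,Q)$ is the number of orbits of $G\times G_Q$ on $\cS$.
\end{definition}

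\begin{definition}[T\"urkelli's constant]
Consider surjections $\pi:G\to B$ and $\phi:G_Q\to B$ such that $\Ker(\pi)$ meets $\cS$ and $\phi$ factors through $\Gal(Q(\mu_\infty)/Q)$. Let $b(\pi,\phi)$ be the number of orbits of $\{(x,y):\pi(x)=\phi(y)\}$ on $\cS\cap\Ker(\pi)$. Then $b_T(G,Q)=\max_{\pi,\phi}b(\pi,\phi)$.
\end{definition}

In the reformulation of \cite[Section 2.2]{Wang}, only those $\phi$ that factor through $\Gal(Q(\mu_\ell)/Q)$ enter. The maximum below is attained at such a $\phi$, so the computation covers both versions.

\section{Computation of $b(G,Q)$}\label{sec:counting}
\subsection{Group Constants}
\begin{lemma}\label{lem:group}
The set $\cS$ consists of the elements of $A$ with exactly one nontrivial coordinate. Moreover $a(G)=\ell-1$, $b_M(G,Q)=1$ and $b_T(G,Q)=\gcd(d,\ell-1)$.
\end{lemma}
\begin{proof}
An element of $A$ with $j$ nontrivial coordinates has index $j(\ell-1)$. An element outside $A$ has no fixed point, so its index is at least $\ell d/2\ge\ell$. This gives $\cS$ and $a(G)$. The action on $\cS$ factors through $C_d\times\F_\ell^\times$, which acts simply transitively by rotations and powers. Hence $b_M=1$.

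A normal subgroup that meets $\cS$ contains $\cS$. So $b(\pi,\phi)$ is the index in $C_d\times\F_\ell^\times$ of the image $\Gamma$ of $\{(x,y):\pi(x)=\phi(y)\}$. Since $\Gamma$ surjects onto both factors, this index divides both $d$ and $\ell-1$. If $B$ is the common quotient of $C_d$ and $\F_\ell^\times$ of order $\gcd(d,\ell-1)$, then $\Gamma$ is their fibered product over $B$, which has index $|B|$.
\end{proof}

\subsection{The Generating Series}
Fix a surjection $\varphi:G_Q\to C_d$, and let $F$ be the cyclic field that it cuts out. A lift $\rho:G_Q\to G$ of $\varphi$ maps $G_F$ into $A$. The first coordinate of $\rho|_{G_F}$ is a character $\chi\in\Hom(G_F,C_\ell)$, and the $d$ coordinates are its conjugates under $\Gal(F/Q)$. The lifts are the $1$-cocycles with values in the induced module $A$. By Shapiro's lemma, each $\chi$ therefore comes from exactly one $A$-conjugacy class of lifts, which has $|A/A^{C_d}|=\ell^{d-1}$ members.

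Call $\chi$ \emph{degenerate} if these lifts are not surjective. If they are surjective, then $K_\rho$ is the extension of $F$ cut out by $\chi$, and $D_{K_\rho}=D_F^\ell\,|\ff(\chi)|^{\ell-1}$ by the conductor-discriminant formula. Thus
\begin{equation}\label{eqn:Z}
Z(s):=\sum_{\rho\text{ surjective}}D_{K_\rho}^{-s/(\ell-1)}
=\ell^{d-1}\sum_\varphi D_F^{-\ell s/(\ell-1)}\big(\Phi_F(s)-\Phi_F^{\deg}(s)\big),
\end{equation}
where $\Phi_F(s)=\sum_\chi|\ff(\chi)|^{-s}$ runs over all of $\Hom(G_F,C_\ell)$, and $\Phi_F^{\deg}$ is the part with $\chi$ degenerate. Put
$$E=F(\mu_\ell),\qquad b_F=\frac{\ell-1}{[E:F]}=[F\cap Q(\mu_\ell):Q],\qquad b=\max_F b_F,\qquad h_F=|\Pic(F)/\ell\Pic(F)|.$$
To clear poles we use $z(s)=s-1$ over $\Q$, and $z(s)=1-q^{m(1-s)}$ with $m=\ell d(\ell-1)$ over $\F_q(t)$. In both cases $z$ has a simple zero at $1$ and is positive for $s>1$. The goal of this subsection is the following.

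\begin{theorem}\label{thm:Z}
The series $Z(s)$ converges for $\sigma>1$. For some $\epsilon>0$, the function $z(s)^bZ(s)$ extends holomorphically to $\sigma>1-\epsilon$, is $\ll(1+|s|)^{O(1)}$ there, and is positive at $s=1$.
\end{theorem}

We begin with three standard estimates.

\begin{lemma}\label{lem:standard}
\begin{enumerate}
\item[(a)] The sum $\sum_\varphi D_F^{-1/2-\epsilon}$ converges.
\item[(b)] We have $h_F\ll D_F^{1/2+\epsilon}$.
\item[(c)] Let $\psi\in\Hom(G_E,C_\ell)$ be unramified at the primes not dividing $\ell$. Then $z(s)L(s,\psi)$ is holomorphic and $\ll D_F^{2\ell\epsilon}(1+|s|)^{O(1)}$ for $\sigma>1-\epsilon$. At $s=1$, the function $L(s,\psi)$ has a simple pole if $\psi$ is trivial and no pole otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We may assume $d\ge3$. A prime $p$ with ramification index $e_p\ge2$ in $F$ has discriminant exponent at least $d(1-1/e_p)>1$, hence at least $2$. By class field theory, $\varphi$ is determined up to at most $d$ choices by its restrictions to the groups $O_p^\times$, and $|\Hom(O_p^\times,C_d)|\le2d$. So the sum is at most $d\prod_p(1+2d|p|^{-1-2\epsilon})<\infty$. This is our only use of $d\ne2$.

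(b) Over $\Q$, every ideal class of $F$ contains an integral ideal of norm at most $D_F^{1/2}$, by Minkowski. Over $\F_q(t)$ we have $h_F\le\ell\,|\Pic^0(F)|$. By Riemann--Roch, each of the $|\Pic^0(F)|$ classes whose degree is the genus contains an effective divisor, and its norm is at most $D_F^{1/2}$ by \eqref{eqn:hurwitz}. In both cases, $F$ has at most $Y^{1+\epsilon}\zeta_F(1+\epsilon)\le Y^{1+\epsilon}\zeta_Q(1+\epsilon)^d$ effective divisors of norm at most $Y$.

(c) For $\sigma\ge1+\epsilon$ the Euler product gives $L(s,\psi)\ll1$. Over $\Q$, the continuation and the statement on poles are Hecke's. The convexity bound \cite[Theorems 4 and 5]{Rad} gives
$$(s-1)L(s,\psi)\ll(1+|s|)\big(D_E\,|\ff(\psi)|\,(1+|s|)^{[E:\Q]}\big)^{(1+\epsilon-\sigma)/2}\qquad(0\le\sigma\le1+\epsilon).$$
The discriminant of $E/F$ and $\ff(\psi)$ are supported above $\ell$. Their norms are bounded, because $\Q_\ell$ has finitely many extensions of each degree. So $D_E|\ff(\psi)|\ll D_F^{\ell-1}$, and the bound follows.

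Over $\F_q(t)$, let $E$ have genus $g$ and constant field $\F_{q^e}$, and put $T=q^{-es}$. By \cite[Chapter VII, Theorems 4 and 6]{Weil}, $L(s,\psi)$ is a polynomial in $T$ of degree $2g-2$, unless $\psi(\Frob_w)=\xi^{\deg w}$ for all $w$ and some $\xi\in\mu_\ell$. In that case it is $P(\xi T)/\big((1-\xi T)(1-\xi q^eT)\big)$, where $\deg P=2g$ and $P(q^{-e})\neq0$. This gives the statement on poles. As $e\ell\mid m$, the product $(1-q^{-ms})z(s)L(s,\psi)$ is a polynomial in $q^{-s}$, of degree $N\le\log_qD_E+2m$ by \eqref{eqn:hurwitz}. By the maximum principle, enlarging a disc about $0$ by a factor $R$ multiplies the maximum of a polynomial of degree $N$ by at most $R^N$. Taking $R=q^{2\epsilon}$ bounds our product by $O(D_E^{2\epsilon})$ for $\sigma>1-\epsilon$. There $|1-q^{-ms}|\gg1$, and $D_E=D_F^{[E:F]}$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
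The series $\Phi_F(s)$ converges for $\sigma>1$. The function $z(s)^{b_F}\Phi_F(s)$ extends holomorphically to $\sigma>1-\epsilon$, is $\ll h_FD_F^{2\ell^2\epsilon}(1+|s|)^{O(1)}$ there, and is positive at $s=1$.
\end{lemma}
\begin{proof}
Let $J$ be the id\`ele group of $F$, and $U$ the open subgroup of id\`eles that are units at every prime. Since $\ell$ is odd, a character $\theta:U\to C_\ell$ is a family of characters $\theta_v:O_v^\times\to C_\ell$, almost all trivial. By class field theory, $\Hom(G_F,C_\ell)$ is the character group of $J/F^\times J^\ell$. The map $U/U^\ell\to J/F^\times J^\ell$ has a cokernel of order $h_F$. Its kernel is the image of
$$V=\{u\in F^\times:\ \ell\mid\val_v(u)\text{ for all primes }v\}/F^{\times\ell}$$
under $u\mapsto(u_v)_v$, where $u_v$ is a unit in $uF_v^{\times\ell}$. The group $V$ is finite, being an extension of $\Pic(F)[\ell]$ by the global units modulo $\ell$-th powers. So $\theta$ is the restriction of exactly $h_F$ characters $\chi$ if it kills $V$, and of none otherwise. The conductor of $\chi$ depends only on $\theta$. Orthogonality on $V$ now gives
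\begin{equation}\label{eqn:average}
\Phi_F(s)=\frac{h_F}{|V|}\sum_{u\in V}\prod_vP_{u,v}(s),\qquad P_{u,v}(s)=\sum_{\theta_v}\theta_v(u_v)\,|\ff(\theta_v)|^{-s}.
\end{equation}
Each $P_{u,v}$ has $O(1)$ terms, so everything converges absolutely for $\sigma>1$.

Let $\psi_u\in\Hom(G_E,C_\ell)$ be the Kummer character $\tau\mapsto\tau(\sqrt[\ell]{u})/\sqrt[\ell]{u}$. It is unramified at the primes not dividing $\ell$. It is trivial only for $u=1$, because $[E:F]$ is prime to $\ell$. Let $j$ run over representatives of the $b_F$ cosets of $\Delta=\Gal(E/F)$ in $\F_\ell^\times$. We compare $P_{u,v}$ with the Euler factors of $\prod_jL(s,\psi_u^j)$ at the primes $w$ of $E$ above $v$, for $v\nmid\ell$.
\begin{itemize}
\item If $|v|\not\equiv1\pmod\ell$, then $P_{u,v}=1$, and $|w|\ge|v|^2$ for every $w\mid v$.
\item If $|v|\equiv1\pmod\ell$, then $v$ splits completely in $E$. Each $w\mid v$ gives a residue symbol $\eta_w:O_v^\times\to\mu_\ell$, defined by $\eta_w(x)\equiv x^{(|v|-1)/\ell}\pmod w$. We have $\eta_w(u_v)=\psi_u(\Frob_w)$, and $\eta_{\delta w}=\eta_w^\delta$ for $\delta\in\Delta$. So the $\eta_w^j$ are the $\ell-1$ nontrivial characters $\theta_v$, each listed once, and
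$$P_{u,v}(s)=1+\sum_j\sum_{w\mid v}\psi_u^j(\Frob_w)\,|w|^{-s}.$$
\end{itemize}
In both cases, $P_{u,v}$ times the inverses of those Euler factors is $1+O(|v|^{-2\sigma})$ for $\sigma>0$. At the primes $v\mid\ell$, of which there are at most $d$, the corresponding product is $O(1)$. Hence
\begin{equation}\label{eqn:key}
\Phi_F(s)=\frac{h_F}{|V|}\sum_{u\in V}H_u(s)\prod_jL(s,\psi_u^j),
\end{equation}
where the Euler product $H_u$ converges absolutely for $\sigma>3/4$, and is holomorphic and $\ll\zeta_F(3/2)^{O(1)}\ll1$ there. The continuation and the bound follow from Lemma \ref{lem:standard}(c). The terms with $u\ne1$ are holomorphic at $s=1$. The term with $u=1$ is $H_1(s)\zeta_E(s)^{b_F}$, and $H_1(1)>0$ because each of its factors is positive.
\end{proof}

\begin{lemma}\label{lem:degenerate}
For $\sigma\ge3/4$, the series $\Phi_F^{\deg}(s)$ converges absolutely and is $\ll h_FD_F^\epsilon$.
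\end{lemma}
\begin{proof}
Suppose that a prime $p$ of $Q$ splits completely in $F$, and that $\chi$ ramifies at exactly one prime above $p$. Then $\rho$ sends some inertia element at $p$ into $\cS$. As $\varphi$ is surjective, the image of $\rho$ contains all rotations of this element. These generate $A$, so $\rho$ is surjective.

Consequently, if $\chi$ is degenerate and $p$ is unramified in $F$, the part of $\ff(\chi)$ above $p$ has norm $1$ or at least $|p|^2$. For every $p$ there are at most $C=O(1)$ characters $\prod_{v\mid p}O_v^\times\to C_\ell$, and these restrictions determine $\chi$ up to $h_F$ choices. If $\nu$ primes of $Q$ ramify in $F$, the series is therefore dominated by $h_FC^{\nu}\prod_p(1+C|p|^{-3/2})$. Finally $C^\nu\ll D_F^\epsilon$, since $C\le|p|^\epsilon$ for all but $O(1)$ primes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Z}]
Multiply \eqref{eqn:Z} by $z(s)^b$. By Lemmas \ref{lem:key}, \ref{lem:degenerate} and \ref{lem:standard}(b), the term of $\varphi$ is holomorphic for $\sigma>1-\epsilon$, and is $\ll D_F^{\kappa}(1+|s|)^{O(1)}$ there, where
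$$\kappa=\frac12+(2\ell^2+1)\epsilon-\frac{\ell(1-\epsilon)}{\ell-1}=-\frac12-\frac1{\ell-1}+O_\ell(\epsilon).$$
Choose $\epsilon$ so that $\kappa<-1/2$. By Lemma \ref{lem:standard}(a), the sum over $\varphi$ converges locally uniformly. This gives the continuation and the bound. It also gives the convergence for $\sigma>1$, as the coefficients of $Z$ are non-negative. At $s=1$, the term of $\varphi$ is positive if $b_F=b$ and zero otherwise.
\end{proof}

\subsection{Field Counting: Number Fields}
We use Delange's Tauberian theorem \cite{Del} in the following form. Let $f(s)=\sum a_nn^{-s}$, with $a_n\ge0$, converge for $\sigma>\alpha>0$. Suppose that for an integer $b\ge1$ the function $(s-\alpha)^bf(s)$ extends holomorphically to a neighborhood of $\sigma\ge\alpha$ and is nonzero at $\alpha$. Then $\sum_{n\le X}a_n\sim cX^\alpha(\log X)^{b-1}$ for some $c>0$.

\begin{proof}[Proof of Theorem \ref{thm:main} over $\Q$]
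Lemma \ref{lem:group} gives $a(G)$, $b_M$ and $b_T$. By Theorem \ref{thm:Z}, Delange's theorem applies to $f(s)=Z((\ell-1)s)$ with $\alpha=1/(\ell-1)$. So $b(G,\Q)=\max_Fb_F$, which is evaluated in Lemma \ref{lem:embed-nf}.
\end{proof}

\subsection{Field Counting: Global Function Fields}
\begin{proof}[Proof of Theorem \ref{thm:main} over $\F_q(t)$]
Let $a_n$ count the surjections $\rho$ with $D_{K_\rho}=q^n$. Put $r=q^{1/(\ell-1)}$, $y=r^{1-s}$ and $M=m(\ell-1)$, so that $Z=\sum_na_nr^{-n}y^n$ and $z=1-y^M$. The continuation in Theorem \ref{thm:Z} inherits the period $2\pi i/\log r$. So $Z$ is meromorphic in the disc $|y|<r^\epsilon$. Its poles are $M$-th roots of unity and have order at most $b$, with equality at $y=1$. Subtracting the principal parts and comparing coefficients gives
$$a_nr^{-n}=(\gamma_n+o(1))\,n^{b-1},\qquad\gamma_n=\sum_{\xi^M=1}c_\xi\,\xi^{-n},\qquad c_1\neq0.$$
The sequence $\gamma_n$ is periodic and not identically zero, and it is non-negative because $a_n\ge0$. Hence $a_n\ll r^nn^{b-1}$ for all $n\ge1$, and $a_n\gg r^nn^{b-1}$ for all large $n$ in some class modulo $M$. Summing over $q^n\le X$ shows that $N_{\F_q(t)}(G,X)$ has order of magnitude $X^{1/(\ell-1)}(\log X)^{b-1}$. So $b(G,\F_q(t))=\max_Fb_F$, which is evaluated in Lemma \ref{lem:embed-ff}.
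\end{proof}

\section{Embedding Cyclotomic Extensions in Cyclic Ones}\label{sec:embed}
It remains to maximize $b_F=[F\cap Q(\mu_\ell):Q]$ over the cyclic extensions $F/Q$ of degree $d$. Note that $b_F$ always divides $\gcd(d,\ell-1)$.

\subsection{Function Fields}
\begin{lemma}\label{lem:embed-ff}
Over $\F_q(t)$ we have $\max_Fb_F=\gcd(d,\ell-1)$.
\end{lemma}
\begin{proof}
Here $Q(\mu_\ell)=\F_{q^{\ell-1}}(t)$, so $F=\F_{q^d}(t)$ attains the bound.
\end{proof}

\subsection{Number Fields}
\begin{lemma}\label{lem:embed-nf}
Over $\Q$ we have $\max_Fb_F=d_0$, where $d_0=\prod_{i:\,r_i=s_i}p_i^{r_i}$.
\end{lemma}
\begin{proof}
Suppose $p_i\mid b_F$, and let $F_i\subset F$ be the subfield of degree $p_i^{r_i}$. Its unique subfield of degree $p_i$ lies in $\Q(\mu_\ell)$, and so is ramified at $\ell$. The inertia group of $\ell$ is thus not contained in the unique maximal subgroup of $\Gal(F_i/\Q)$, and so it is the whole group. By Kronecker--Weber it is a quotient of $\Z_\ell^\times$. Since $p_i\neq\ell$, this forces $p_i^{r_i}\mid\ell-1$, that is, $r_i=s_i$. Hence $b_F\mid d_0$.

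Conversely, take the compositum of the subfield of degree $d_0$ in $\Q(\mu_\ell)$ and the subfield of degree $d/d_0$ in $\Q(\mu_p)$, for any prime $p\equiv1\pmod d$. The two degrees are coprime, so this is a cyclic field $F$ of degree $d$, and $b_F\ge d_0$.
\end{proof}

\begin{remark}\label{rmk:correction}
For $G=C_5\wr C_8$, the formula in \cite[Theorem 1.3]{Wang} gives $b(G,\Q)=2$. That would require a cyclic octic field containing $\Q(\sqrt5)$. The prime $5$ would be totally ramified in such a field, but $\Z_5^\times$ has no quotient of order $8$. The correct value is $1$. The condition at $\ell$ is found correctly in \cite[Example 4.7]{Wang}, but it is not applied to $p_i=2$ when the maximum is taken. The correction only lowers $b(G,\Q)$, so every counterexample to T\"urkelli's conjecture in Wang's theorem remains one.
\end{remark}

\end{document}
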